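\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\Ex}{{\bf E}\,}

\begin{document}
\title{The Price of the Similarity Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized compression distance (NCD) is the normalized information distance (NID) with a real compressor in the place of Kolmogorov complexity. Its theory assumes that an efficient compressor can make it a metric. We prove, without any complexity assumption, that this is impossible once the compressor does as well as an elementary context-model coder. The metric inequalities then require exponential time, even if they are relaxed by a constant factor and a small constant error. Exponential time also suffices. If such a compressor is normal, then its NCD coincides with the NID on all efficiently samplable data.

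Next we ask only for optimal compression of aligned DNA sequences under independent substitutions. An efficient compressor of this kind that is normal up to polylogarithmic error implies PSPACE $=$ BPP, and one that is normal up to error $n^{1-\gamma}$ breaks every one-way function. In contrast, for every $\epsilon>0$ we construct a polynomial-time compressor of this kind that is normal up to error $\epsilon n$.
\end{abstract}

\section{Introduction}

Can the similarity metric survive the passage from Kolmogorov complexity to a program that we can run? Must a better compressor give a distance that is closer to a metric? How much computation does the triangle inequality cost?

Li, Chen, Li, Ma, and Vit\'anyi \cite{LCLMV}, building on \cite{BGLVZ}, showed that the noncomputable NID is a universal metric. For their experiments they replaced it by
\begin{equation}\label{eq.ncd}
d_C(x,y)=\frac{C(xy)-\min\{C(x),C(y)\}}{\max\{C(x),C(y)\}},
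\end{equation}
the NCD of a compressor $C$. They noted that their theorems do not cover this distance. Cilibrasi and Vit\'anyi \cite{CV05} proposed to close the gap with four axioms for a ``normal'' compressor. They proved that the axioms make $d_C$ a metric, and argued that real compressors obey them. In the resulting picture the metric property is cheap, and universality is approached gradually as compressors improve.

We show that beyond a very modest level of compression this picture is wrong. The metric property is exponentially expensive, and normality forces universality on all feasibly generated data. We also exhibit a coarser precision at which the picture can be saved.

{\bf Previous Work:}
The NID is not semicomputable \cite{TTV} and resists approximation in stronger senses \cite{BB}. This does not exclude an efficient substitute that is a metric in its own right. Particular programs violate the normality axioms in experiments \cite{CAO,Bo}, which leaves open whether better programs could satisfy them. An efficient variant based on substring counts, which are not code lengths, is studied in \cite{Becker}.

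Closest to our lower bound is the work on time-bounded symmetry of information, which Kolmogorov proposed as a test case for the necessity of exhaustive search. For polynomial time bounds, that law is tied to open problems of complexity theory \cite{LW,KK}. Ronneburger \cite{Ro} refuted it for Levin's complexity $Kt$ \cite{Le}, and Hu, Manor, and Oliveira \cite{HMO} refuted it for randomized $Kt$. These results concern specific measures. Ours concerns every sufficiently good compressor, under a much weaker law. From Ronneburger's argument we take the idea of building a complex string by a few cheap searches. Our PSPACE result uses pseudorandom generators in the manner of \cite{ABKMR}.

{\bf This Work:}
Call a compressor \emph{adaptive} if it codes, with logarithmic redundancy, a lineage of sequences in which each arises from its predecessor by neighbor-dependent substitutions. A textbook polynomial-time coder does this. We prove the following.
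\begin{itemize}
\item An adaptive compressor whose NCD is a metric up to a small constant error needs time $2^{\Omega(n)}$ (Theorem~\ref{th.main}). This is the main result, and it is unconditional. Time $2^{O(n)}$ is enough (Theorem~\ref{th.upper}).
\item If an adaptive compressor is normal, or merely satisfies the density condition, then its NCD is the NID on every efficiently samplable source (Theorem~\ref{th.unique}).
\item Suppose we require only optimality on pairs of sequences with independent sites. Efficient normality with polylogarithmic error then implies PSPACE $=$ BPP, and with error $n^{1-\gamma}$ it rules out one-way functions (Theorem~\ref{th.dna}).
\item Normality with error $\epsilon n$ is attainable in polynomial time, together with optimality on such pairs and on lineages of any fixed radius (Theorem~\ref{th.poly}).
\end{itemize}

\section{Preliminaries}

{\bf Compressors:}
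A \emph{file} is a finite word over $\Sigma=\{0,1,2,3\}$, whose letters may be thought of as the four bases. A \emph{string} is a nonempty file over $\{0,1\}$. Logarithms are binary. A \emph{compressor} is a function $C$ from files to positive integers with $\sum_x 2^{-C(x)}\le 1$, that is, the length function of a prefix code. Hence at most $2^s$ files have $C(x)\le s$. For a random file $X$ with distribution $P$ and Shannon entropy $H(X)$ we have $\Ex C(X)\ge H(X)$ and
\begin{equation}\label{eq.kraft}
\Pr\{C(X)\le \log(1/P(X))-s\}\le 2^{-s}.
\end{equation}
We write $E_C(x,y)$ for the numerator in \eqref{eq.ncd}, and $C(y|x)=C(xy)-C(x)$. Our lower bounds concern only the computation of the number $C(x)$. They assume nothing about decompression.

{\bf Kolmogorov Complexity:}
Fix a universal probabilistic multitape machine $U$ without input. It reads a self-delimiting description of a machine from its coin tosses, and then simulates $t$ steps of that machine in $O(t\log t)$ steps. A \emph{program} is the sequence of coins tossed in a halting run. The length of a shortest program printing $x$ is $K(x)$. The probability that $U$ prints $x$ and halts within $t$ steps is $P_t(x)$. We use two standard facts \cite{LV}. First, $K(x)\le\log(1/P_t(x))+O(1)$. Second, for strings of length at most $n$, the NID is a bounded quantity of the form
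\[
{\rm NID}(x,y)=\frac{E_K(x,y)+O(\log n)}{\max\{K(x),K(y)\}}.
\]

{\bf Precision:}
The NID is a metric only up to a small error. We allow the NCD a far larger one.

\begin{definition}
We call $d=d_C$ an \emph{$(\epsilon,a,B)$-metric} if, for all sufficiently large $n$ and all files $x,y,z$ of length at most $n$,
\begin{equation}\label{eq.metric}
\begin{gathered}
|d(x,x)|\le\rho,\qquad |d(x,y)-d(y,x)|\le\rho,\\
d(x,z)\le B\,(d(x,y)+d(y,z))+\rho,
\end{gathered}
\end{equation}
where $\rho=\epsilon+(a\log n)/\min\{C(x),C(y),C(z)\}$.
\end{definition}

\begin{definition}
A compressor is \emph{normal with error $e$} if the following hold up to an additive term $e(n)$, for all files of length at most $n$:
\begin{itemize}
\item $C(xx)=C(x)$ (idempotency);
\item $C(x)\le C(xy)$ (monotonicity);
\item $C(xy)=C(yx)$ (symmetry);
\item $C(xy)+C(z)\le C(xz)+C(yz)$ (distributivity).
\end{itemize}
It is \emph{normal}, as in \cite{CV05}, if $e(n)=O(\log n)$.
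\end{definition}

Distributivity with $z$ empty gives \emph{subadditivity}, $C(xy)\le C(x)+C(y)$. We need the metric theorem of \cite{CV05} with its error made explicit.

\begin{lemma}\label{lem.cv}
Let $\mu$ and $M$ be the least and the greatest of $C(x),C(y),C(z)$. Suppose that, among these files, distributivity holds with error $\kappa M+\Delta$, and the other axioms and subadditivity hold with error $\Delta$. Then \eqref{eq.metric} holds with $B=1$ and $\rho=\kappa+O(\Delta/\mu)$.
\end{lemma}
\begin{proof}
The first two inequalities are immediate. For the third we may assume $C(x)\ge C(z)$, by symmetry. We have
\begin{equation}\label{eq.dist}
C(xz)\le C(xy)+C(yz)-C(y)+\kappa M+O(\Delta).
\end{equation}

{\bf Case 1:} $M=C(x)$. Subtract $C(z)$ from both sides and divide by $M$. Since $E_C(y,z)\ge-\Delta$, we have $(C(yz)-C(z))/M\le d(y,z)+\Delta/\mu$, and the claim follows.

{\bf Case 2:} $M=C(y)$. Put $I(u,v)=C(u)+C(v)-C(uv)$, so that $d(u,v)=1-I(u,v)/\max\{C(u),C(v)\}$. By \eqref{eq.dist},
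\[
I(x,z)\ge I(x,y)+I(y,z)-M-\kappa M-O(\Delta).
\]
Since $I(x,z)\ge-\Delta$, we also have $d(x,z)\le 1-I(x,z)/M+\Delta/\mu$. These two inequalities give the claim.
\end{proof}

\section{Adaptive Compressors}

A compressor that finds no regularities detects no similarities, so a lower bound is of interest only together with some demand on compression. Ours is that the compressor can learn a fixed local model of mutation.

\begin{definition}
A \emph{rule} of radius $k$ assigns a distribution on $\Sigma$ to every window in $(\Sigma\cup\{\bot\})^{2k+1}$. The \emph{lineage} of width $w$ is the following sequence of words in $\Sigma^w$. Generation $0$ is $22\cdots2$. Given generation $i$, the letters of generation $i+1$ are independent. Letter $j$ is drawn according to the window at positions $j-k,\dots,j+k$ of generation $i$, where positions beyond the margins read $\bot$. Let $Q_w(u)$ be the probability that the concatenation of generations $1,2,\dots$ starts with $u$.

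A compressor has \emph{redundancy $a$} on the rule if
\[
C(u)\le\log(1/Q_w(u))+a\log|u|
\]
whenever $|u|\ge w\ge2$. It is \emph{adaptive} if it has finite redundancy on every rule.
\end{definition}

\begin{example}\label{ex.coder}
Try all $w,k\le|u|$. Predict each letter by Laplace's estimate from the earlier letters with the same window, and apply arithmetic coding. Keep the shortest result, with $|u|,w,k$ as a header. Each of the at most $5^{2k+1}$ windows contributes $O(\log|u|)$ bits of redundancy. This gives an adaptive compressor with polynomial-time encoding and decoding. It is the usual method of lossless image coding, in which a pixel is predicted from the row above it.
\end{example}

A lineage can be the history of a computation. The coder of the example compresses such a history, although it has no idea how to compress the output on its own.

\begin{lemma}\label{lem.history}
There are a rule $q_0$ and a constant $c_0$ with the following property. Let $t,b\ge2$, and let $x$ be a string. There is a width $w\ge t$, and there is a file $y=y_{p,r}$ for each program $p$ that prints $x$ within $t$ steps and each $r\in\{0,1\}^b$, such that $w\le|y|$, $|yx|\le(t+b)^{c_0}$, and
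\[
Q_w(yx)\ge 2^{-|p|-b}/(2b^2).
\]
The files $y_{p,r}$ are distinct and have equal length.
\end{lemma}
\begin{proof}
Let $V$ be a probabilistic machine with one tape, infinite to the left, over the letters $0,1$ and the blank $2$. Its rightmost cell is never blank. The machine reads an integer $b$ from at most $2\log b+1$ coins, tosses $b$ further coins, and simulates $U$. If $U$ prints a string, then $V$ halts with that string at the right end of the tape and its head to the left of the string. Each coin is tossed into the last bit of the state.

Write a configuration by inserting the block $3s3$ to the left of the scanned cell, where $s$ is the state in a binary code of fixed length. Each letter of the next configuration is determined by a window of bounded radius, except that one letter is a fair coin when $V$ tosses. Let $q_0$ perform this update, and let it leave halting configurations unchanged. A window with a $2$ next to the right margin occurs only in generation $0$. On such windows we let $q_0$ write the initial configuration.

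The runs in question take at most $\tau=(t+b)^{O(1)}$ steps, where we may assume $\tau\ge t$. Take $w=\tau+O(1)$, so that these runs stay away from the left margin. The first $\tau+1$ generations of the run with coins $r$ and $p$ form a file that ends in $x$. Call this file $y_{p,r}x$. It records all the coins, and it has the stated probability.
\end{proof}

Since $Q_w(y)\ge Q_w(yx)$, redundancy $a$ on $q_0$ gives
\begin{equation}\label{eq.history}
C(y),\ C(yx)\ \le\ |p|+b+a'\log(t+b)
\end{equation}
for $y=y_{p,r}$, where $a'=ac_0+3$. This is the only consequence of adaptivity that we use.

\section{The Triangle Inequality}

We use the triangle inequality twice. First it shows that $C$ is small on every string that is easy to compute. Then it lets us compute a string on which $C$ is large.

\begin{lemma}\label{lem.small}
For all integers $a,B\ge1$ there is a constant $c$ with the following property. Let $C$ have redundancy $a$ on $q_0$, and let $d_C$ be an $(\epsilon,a,B)$-metric with $\epsilon\le1/(20B)$. If $t$ is sufficiently large and $p$ prints the string $x$ within $t$ steps, then
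\[
C(x)\le c\,(|p|+\log t).
\]
\end{lemma}
\begin{proof}
Put $\theta=1/(20B)$ and $b=\lceil\gamma(|p|+\log t)\rceil$. Since $\log(t+b)\le\log t+\log b$, we can choose $\gamma$, depending only on $a$ and $B$, so that
\begin{equation}\label{eq.b}
|p|+a'\log(t+b)+2\le\theta b.
\end{equation}
Take $r,r'$ independently at random, and let $y=y_{p,r}$ and $y'=y_{p,r'}$. Each of the inequalities
\[
C(y)>b-2,\quad C(y')>b-2,\quad C(yy')>2b-2
\]
fails with probability at most $1/4$. Fix $r,r'$ for which all three hold. By \eqref{eq.history}, each of $C(y)$, $C(y')$, $C(yx)$, $C(y'x)$ is at most $(1+\theta)b-2$. Hence the two histories are far apart:
\[
d_C(y,y')\ge(1-\theta)/(1+\theta)>0.9.
\]

Suppose that $C(x)>2b$. Then both histories are close to $x$, since
\[
d_C(y,x)=\frac{C(yx)-C(y)}{C(x)}\le\theta,
\]
and likewise $d_C(y',x)\le\theta$. For these three files and $n=(t+b)^{c_0}$, inequality \eqref{eq.b} gives $\rho\le2\theta$. Thus $d_C(x,y')\le3\theta$, and $d_C(y,y')\le4B\theta+2\theta\le0.3$. This contradiction shows that $C(x)\le2b$.
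\end{proof}

\begin{remark}
The lemma bounds $C$ by a constant multiple of Levin's $Kt$. By itself this gives no unconditional lower bound: even the hardness of computing $Kt$ exactly is a long-standing problem \cite{ABKMR,GHLLO}. What is missing is a deterministic way to find a string that $C$ cannot compress. The next lemma supplies one.
\end{remark}

For a set $A$ of files of equal length, let $A^i$ be the set of concatenations of $i$ members of $A$. Long concatenations must become complex, by counting. The triangle inequality makes this growth visible already for $i\le3$.

\begin{lemma}\label{lem.grow}
Let $B\ge1$ and $m\ge3$ be integers, and put $\eta=(15B)^{-m}/2$. Let $A$ be a set of files of equal length, and let $v>0$. Assume that $C(u)\ge v$ for all $u\in A$, and that $|A|^m>2^{2v+1}$. Assume also that \eqref{eq.metric} holds with $\rho=\eta$ for those files in $A\cup\dots\cup A^m$ on which $C\ge v/2$. Then for some $i\in\{1,2,3\}$, at least $\eta|A|^i$ files $u\in A^i$ have $C(u)>(1+\eta)v$.
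\end{lemma}
\begin{proof}
Suppose not. Call $u$ \emph{$\theta$-level} if $|C(u)-v|\le\theta v$. Put $\theta_i=(15B)^i\eta$, so that $\theta_m=1/2$. We show by induction on $i\le m$ that a uniformly random $u\in A^i$ is $\theta_i$-level with probability at least $1-\theta_i$. For $i=1$ this follows from our supposition.

Let $i\ge2$ and $\theta=\theta_{i-1}$. Write $u=u_1u_2$ with $u_1\in A^{\lfloor i/2\rfloor}$ and $u_2\in A^{\lceil i/2\rceil}$. Except with probability $2\theta$, both parts are $\theta$-level. In that case
\[
-\eta\le d_C(u_1,u_1)\le B\,(2d_C(u_1,u_2)+\eta)+\eta.
\]
So $d_C(u_1,u_2)\ge-3\eta/2$, and therefore $C(u)\ge(1-4\theta)v$. It remains to bound $C(u)$ from above.

{\bf Case 1:} $i\le3$. By our supposition, $C(u)\le(1+\eta)v$ except with probability $\eta$.

{\bf Case 2:} $i\ge4$. Choose $y\in A$ uniformly and independently of $u$. Each of the five files $y$, $u_1$, $u_2$, $u_1y$, $yu_2$ is uniform in some $A^j$ with $j<i$. Except with probability $5\theta$, all five are $\theta$-level. Then $d_C(u_1,y)$ and $d_C(y,u_2)$ are at most $2\theta/(1-\theta)\le4\theta$. Hence $d_C(u_1,u_2)\le8B\theta+\eta\le9B\theta$, and
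\[
C(u)\le(1+\theta)(1+9B\theta)\,v\le(1+15B\theta)\,v.
\]

This completes the induction. For $i=m$, at least half of $A^m$ has $C\le3v/2$. So $|A|^m\le2^{3v/2+1}$, a contradiction.
\end{proof}

\begin{theorem}\label{th.main}
For all integers $a,B\ge1$ there are $\epsilon,\delta>0$ with the following property. Let $C$ have redundancy $a$ on $q_0$, and let $d_C$ be an $(\epsilon,a,B)$-metric. Then every deterministic Turing machine that computes $C$ takes, for all sufficiently large $n$, more than $2^{\delta n}$ steps on some string of length at most $n$.
\end{theorem}
\begin{proof}
Take $c$ from Lemma~\ref{lem.small}, and put
\[
D=\lceil7c\rceil,\qquad m=4D+4,\qquad\eta=(15B)^{-m}/2.
\]
Choose $J$ with $(1+\eta)^J>2D$. Let $\epsilon=\eta/2$ and $\delta=3^{-J}/2$. These constants depend only on $a$ and $B$, and $\epsilon\le1/(20B)$.

Fix a machine for $C$. Suppose that for some large $n$ it takes at most $2^{\delta n}$ steps on all strings of length at most $n$. Put $j=\lfloor n/3^J\rfloor\ge\delta n$ and $v_i=(1+\eta)^ij/2$.

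We construct sets $A_0,\dots,A_J$. Let $A_0$ consist of the strings of length $j$ with $C\ge v_0$. There are at least $2^{j-1}$ of them. Given $A_i$, evaluate $C$ on all of $A_i$, $A_i^2$, and $A_i^3$. Take the first of these three sets that contains at least $\eta|A_i|$ strings with $C\ge v_{i+1}$. Let $A_{i+1}$ consist of the first $\lceil\eta|A_i|\rceil$ such strings.

Suppose that the construction has reached $A_i$, where $i\le J$. The members of $A_i$ have a common length, at most $3^ij\le n$. For large $n$ we have $2^{j/2}\le|A_i|\le2^j$. So far we have evaluated $C$ at most $O(2^{3j})$ times, each time in at most $2^j$ steps. Hence $U$ prints the first member of $A_i$ within $2^{6j}$ steps, from a program of length $O(\log j)\le j$. Lemma~\ref{lem.small} gives
\begin{equation}\label{eq.v}
v_i\le7cj\le Dj.
\end{equation}
It follows that $|A_i|^m\ge2^{(2D+2)j}>2^{2v_i+1}$. For files of length at most $mn$ with $C\ge v_i/2$ we have
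\[
\rho\le\epsilon+(4a\log(mn))/j\le\eta.
\]
So Lemma~\ref{lem.grow} applies, and if $i<J$ the construction reaches $A_{i+1}$.

Therefore \eqref{eq.v} holds for $i=J$. But $v_J>Dj$ by the choice of $J$.
\end{proof}

\begin{corollary}
Let $C$ be an adaptive compressor computable in time $2^{o(n)}$. Then $d_C$ is not a metric to precision $o(1)+O((\log n)/\mu)$, where $\mu$ is the least compressed length involved. In particular, $C$ is not normal.
\end{corollary}

The exponential bound is tight. It is attained by Levin's complexity, once the weight given to time is made small.

\begin{theorem}\label{th.upper}
There is a constant $a$ such that for every $\epsilon>0$ some adaptive compressor $F$ has redundancy $a$ on $q_0$, is computable in time $2^{O(n)}$, and makes $d_F$ an $(\epsilon,a,1)$-metric.
\end{theorem}
\begin{proof}
Let $1/\kappa$ be a large integer. Let $F(x)$ be the least value of $\lceil|p|+\kappa\log t\rceil$ such that $p$ prints $x$ within $t$ steps. Programs form a prefix set, so $F$ is a compressor. For $|x|\le n$ we have $F(x)=O(n)$. So only $t\le2^{O(n/\kappa)}$ matters, and exhaustive search computes $F$ in exponential time. The decoder of Example~\ref{ex.coder} shows that $F$ is adaptive, with redundancies that do not depend on $\kappa$.

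From now on let $n\ge1/\kappa$; all implied constants are independent of $\kappa$. Multiplying a running time $t$ by $n^{O(1)}\log t$ costs only $O(\log n)$. Hence idempotency, monotonicity, symmetry, and subadditivity hold with error $O(\log n)$.

For distributivity we use the counting argument of Kolmogorov and Levin. Let $(p_1,t_1)$ attain $F(xz)$, and let $(p_2,t_2)$ attain $F(yz)$. By symmetry assume $t_1\le t_2$. Let $S$ be the set of files of length $|xz|$ that are printed by programs of length $|p_1|$ within $2^{\lceil\log t_1\rceil}$ steps. This set has a description of $O(\log n)$ bits, and it can be listed in time $2^{O(|p_1|)}t_1n^{O(1)}$.

Let the number of members of $S$ that end in $z$ lie in $[2^i,2^{i+1})$. At most $2^{|p_1|-i}$ suffixes of length $|z|$ occur in $2^i$ or more members, and $z$ is one of them. Also, $p_2$ and an index of $i+1$ bits determine $xy$. Thus, up to $O(\kappa|p_1|+\log n)$,
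\begin{align*}
F(z)&\le|p_1|-i+\kappa\log t_1,\\
F(xy)&\le|p_2|+i+\kappa\log t_2.
\end{align*}
Add these inequalities, and note that $|p_1|\le F(x)+F(z)+O(\log n)$. By Lemma~\ref{lem.cv}, $d_F$ is an $(O(\kappa),O(1),1)$-metric.
\end{proof}

\section{Universality}

Besides being a metric, the information distance satisfies a density condition \cite{BGLVZ,LCLMV}. We say that $C$ satisfies the \emph{density condition} if, for all $n\ge2$ and $|x|\le n$,
\begin{equation}\label{eq.density}
\sum_{|y|\le n}2^{-E_C(y,x)}\le n^{O(1)}.
\end{equation}
We show that normality implies this condition, and that the condition leaves an adaptive compressor no freedom on feasibly generated data.

Below, $e$ is nondecreasing, $e\ge1$, and $e(2n)=O(e(n))$. Distributivity and symmetry give
\begin{equation}\label{eq.trans}
C(x|y)\le C(x|z)+C(z|y)+O(e(n)).
\end{equation}

\begin{lemma}\label{lem.cut}
Let $C$ be normal with error $e$, and let $|v|,|y|\le n$. If $u$ is a concatenation of a bounded number of segments of $v$, then
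\[
C(u|v)\le O(e(n)),\qquad C(y|v)\le C(y|u)+O(e(n)).
\]
\end{lemma}
\begin{proof}
Write $u\preceq v$ for the first inequality. By \eqref{eq.trans} this relation may be chained a bounded number of times, and it implies the second inequality.

If $u$ is a prefix of $vv$, then $vu$ is a prefix of $vvvv$. So $u\preceq v$ by monotonicity and idempotency. Next let $u$ be a suffix, $v=wu$. Up to $O(e(n))$,
\[
C(vu)=C(uwu)\le C(uwuw)=C(uw)=C(v),
\]
so again $u\preceq v$. It follows that every segment of $vv$, and so every rotation of $v$, is $\preceq v$. We can therefore delete a middle part, since $v_1v_3\preceq v_3v_1\preceq v_1v_2v_3$. Finally, a concatenation of $k$ segments of $v$ arises from $v^k$ by $k+1$ deletions.
\end{proof}

\begin{lemma}\label{lem.density}
A normal compressor satisfies the density condition.
\end{lemma}
\begin{proof}
Subadditivity gives $C(u)=O(n\log n)$ for $|u|\le2n$. Fix $x$, a length $l\le n$, and an integer $j$. Let $Y$ be the set of files $y$ of length $l$ with $C(y|x)=j$. For $m=n^2$ and $y_1,\dots,y_m\in Y$, Lemma~\ref{lem.cut} gives
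\[
C(xy_1\cdots y_m)\le C(x)+m\,(j+O(\log n)).
\]
There are $|Y|^m$ such files, so $|Y|\le2^jn^{O(1)}$. Only polynomially many pairs $(l,j)$ occur, and $E_C(y,x)\ge C(y|x)-O(\log n)$. Summing over $l$ and $j$ yields \eqref{eq.density}.
\end{proof}

\begin{theorem}\label{th.unique}
Let $C$ be an adaptive compressor that is normal, or that satisfies the density condition. Then, for all strings $x$ and all $t\ge2$,
\begin{equation}\label{eq.coding}
C(x)\le\log(1/P_t(x))+O(\log t).
\end{equation}
Moreover, let a probabilistic algorithm produce a pair of strings $(X,Y)$ from $n$ in time $n^{O(1)}$. Then, with probability at least $1-1/n$,
\[
|d_C(X,Y)-{\rm NID}(X,Y)|\le\frac{O(\log n)}{\max\{C(X),C(Y)\}}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.density} we may use \eqref{eq.density}. Assume $P_t(x)>0$, so that $P_t(x)\ge2^{-t}$. Apply Lemma~\ref{lem.history} with $b=C(x)+t+1$, and give the file $y_{p,r}$ the weight $2^{-|p|-b}$. The total weight is $P_t(x)$. The files with $C(y)\le C(x)$ weigh at most $2^{C(x)-b}\le P_t(x)/2$ together. For each of the other files, \eqref{eq.history} gives
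\[
E_C(y,x)\le|p|+b+a'\log(t+b)-C(x).
\]
Substituting this in \eqref{eq.density}, we find $2^{C(x)}P_t(x)\le(t+b)^{O(1)}$. This implies first $C(x)=O(t)$, and then \eqref{eq.coding}.

Let $Z$ be one of $X$, $Y$, $XY$, and let $P$ be its distribution. For some $t=n^{O(1)}$ we have $P_t\ge P/n^{O(1)}$. So $C(Z)$ and $K(Z)$ are both at most $\log(1/P(Z))+O(\log n)$. By \eqref{eq.kraft}, each is at least $\log(1/P(Z))-\log(6n)$, except with probability $1/(6n)$. Outside these six events, the numerators of $d_C$ and the NID differ by $O(\log n)$, and so do the denominators. The claim follows because the NID is bounded.
\end{proof}

\section{Application to Aligned DNA Sequences}

Perhaps lineages ask too much. The simplest model in phylogeny has just two sequences, whose sites evolve independently.

\begin{definition}
Let $\pi$ be a distribution on $\Sigma\times\Sigma$. An \emph{aligned pair} is a random pair $X,Y\in\Sigma^n$ whose sites $(X_i,Y_i)$ are independent with distribution $\pi$. A compressor is \emph{optimal on aligned pairs with error $e$} if $\Ex C(XY)\le nH(\pi)+O(e(n))$ for every $\pi$.
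\end{definition}

Counting letter pairs achieves this with logarithmic error. Such a source performs no computation to speak of, but the normality axioms can assemble one from it. In the next two lemmas, $C$ is normal and optimal on aligned pairs, both with error $e$. We write $h(X)=\Ex C(X)$ and $h(Y|X)=\Ex C(Y|X)$.

\begin{lemma}\label{lem.gate}
Let $X,Y$ be independent strings of length $n$. Suppose that each consists of independent bits with a common probability $1/2$ or $1/4$ of being $1$. Let $G$ result from applying a fixed Boolean function to $X$ and $Y$ bit by bit. Then $h(G|XY)\le O(e(n))$.
\end{lemma}
\begin{proof}
Let $Z$ be the file with letters $2X_i+Y_i$. Each of $(Z,X)$, $(Z,Y)$, $(Z,G)$ is an aligned pair of entropy $H(Z)$, and only finitely many $\pi$ arise in this way. Since $h(Z)\ge H(Z)$, both $h(Y|Z)$ and $h(G|Z)$ are at most $O(e(n))$. By Lemma~\ref{lem.cut},
\[
h(ZXY)=h(ZX)+h(Y|ZX)\le H(Z)+O(e(n)).
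\]
But $h(XY)\ge H(Z)$. So $h(Z|XY)\le O(e(n))$ by symmetry, and \eqref{eq.trans} finishes the proof.
\end{proof}

These gates work only on random inputs. To compute with a fixed string we hide it under a random mask, as is done for private circuits \cite{ISW}. At the end we remove the cost of the auxiliary masks by taking a conditionally independent copy, a device familiar from information inequalities \cite{ZY}.

\begin{lemma}\label{lem.mask}
Suppose a string $z$ is obtained in $s$ operations on strings of length at most $L$. An operation either writes down an arbitrary string, or forms a segment, a concatenation, a complement, or a bitwise AND from one or two earlier strings. Let $q$ be the total length of the strings written down. Then, for a uniformly random string $R$ of length $|z|$,
\[
h(R\,(R\oplus z))\le|z|+2q+O(s\,e(sL)).
\]
\end{lemma}
\begin{proof}
We grow a random file $W$ of length $O(sL)$ by appending blocks, and we track its \emph{excess} $h(W)-H(W)$. Abbreviate $e(sL)$ to $e$. By Lemmas~\ref{lem.cut} and~\ref{lem.gate}, each of the following moves raises the excess by at most $O(e)$:
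\begin{itemize}
\item append a fresh uniformly random string;
\item append the concatenation of two segments of $W$;
\item append a bitwise function of two segments that are distributed as in Lemma~\ref{lem.gate}.
\end{itemize}
All segments are at fixed positions. For the first move, note that a uniform string $S$ has $h(S|W)\le|S|+O(e)$, by subadditivity, monotonicity, and optimality. This bound holds even if $S$ depends on $W$.

A \emph{masked copy} of a fixed string $u$ is a pair of segments $(A_0,A_1)$ with $A_0$ uniform and $A_1=A_0\oplus u$. We can \emph{refresh} it by appending a fresh string $S$ and then $A_0\oplus S$ and $A_1\oplus S$. The new copy is independent of everything that precedes $S$.

Each operation is carried out on masked copies in $O(1)$ moves. To write down $u$, append a fresh $A_0$ and then $A_0\oplus u$; this raises the excess by at most $|u|+O(e)$. Segments need no move. To complement, negate $A_1$, using a fresh string as a dummy argument.

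For the two binary operations, refresh one operand, so that the copies $(A_0,A_1)$ and $(B_0,B_1)$ are independent. Then $(A_0B_0,A_1B_1)$ is a masked copy of the concatenation. For AND, append the four products $A_i\wedge B_j$. Append a fresh $S$, and add the products to it modulo $2$, one at a time. Each partial sum is uniform and independent of the products, so each addition is a legal move. The string $S$ and the final sum form the required copy.

In the end $W$ has excess at most $q+O(se)$. Let $V$ be the concatenation of the two parts of the masked copy of $z$. Let $W'$ be a copy of $W$ that has the same $V$ and is conditionally independent of $W$ given $V$. Then $h(WW')\ge2H(W)-H(V)$. Distributivity and Lemma~\ref{lem.cut} give
\begin{align*}
h(WW')+h(V)&\le h(WV)+h(W'V)+O(e)\\
&\le2h(W)+O(e).
\end{align*}
Hence $h(V)\le H(V)+2q+O(se)$, and $H(V)=|z|$.
\end{proof}

We use two known generators. Call a generator \emph{unbroken} if no probabilistic polynomial-time test distinguishes its output from a uniform string, with constant advantage, at all large lengths.

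(G1) There is a constant $c$ such that, if PSPACE $\ne$ BPP, then for every $\beta>0$ there is an unbroken generator that stretches $\lceil m^\beta\rceil$ bits to $m$ bits, and whose $i$th output bit is computable from the seed, $m$, and $i$ in space $O(m^{c\beta})$. This is the generator of \cite{IW} applied to the PSPACE-complete function of \cite{TV}; see also \cite{ABKMR}.

(G2) If one-way functions exist, then there is a polynomial-time generator that stretches $\lambda$ bits to $10\lambda$ bits, against which every probabilistic polynomial-time test has negligible advantage \cite{HILL}.

\begin{theorem}\label{th.dna}
Let $C$ be computable in probabilistic polynomial time with bounded error. Let it be normal and optimal on aligned pairs, both with error $e$.

(i) If $e(n)=O(\log^kn)$ for some $k$, then PSPACE $=$ BPP.

(ii) If $e(n)=O(n^{1-\gamma})$ for some $\gamma>0$, then one-way functions do not exist.
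\end{theorem}
\begin{proof}
Consider the following test on strings $z$ of length $m$: choose $R$ at random, and accept if $C(R\,(R\oplus z))\le1.9m$. A uniform $z$ is accepted with probability at most $2^{-m/10}$. If the bound in Lemma~\ref{lem.mask} is at most $1.5m$, then $z$ is accepted with probability more than $1/5$, by Markov's inequality. So it suffices to obtain that bound for all outputs of an unbroken generator.

(i) Assume PSPACE $\ne$ BPP, take the generator of (G1), and fix a seed. By the construction that proves quantified Boolean formulas PSPACE-complete \cite{SM}, the $i$th output bit is expressed by a prenex formula of size $l=m^{O(\beta)}$. Its free variables are the bits of $i$.

We compute whole truth tables, in the manner of vector machines \cite{PS}. Order the variables so that the innermost quantified one is the most significant. The table of one variable is built from the strings $0$ and $1$ by $O(l)$ concatenations. The table of the quantifier-free part takes $O(l)$ bitwise operations more. A quantifier is removed by taking the AND or the OR of the two halves of the table. The output is a prefix of the last table. Thus $s=O(l^2)$, $q=2$, and $L\le2^l$. The bound is $m+O(l^{k+2})$, which is below $1.5m$ for small $\beta$ and large $m$.

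(ii) Assume that one-way functions exist. Run a circuit for the generator of (G2) on $M=\lambda^j$ independent seeds at once, storing each wire as a string of length $M$. Concatenate the output wires. By a hybrid argument this is an unbroken generator, with $m=10\lambda M$. Here $q=\lambda M$ and $L=m$, and $s=\lambda^{O(1)}$ does not depend on $j$. The bound is $1.2m+\lambda^{O(1)}M^{1-\gamma}$, which is below $1.5m$ for large $j$ and $\lambda$.
\end{proof}

\section{A Polynomial-Time Compressor}

The last proof applies the axioms a growing number of times. With error $\epsilon n$, only a bounded number of applications says anything. We show that this is few enough for an efficient compressor to keep up.

\begin{definition}
A \emph{layout} of $\{1,\dots,n\}$ is a partition into ordered tuples, each with a color, such that tuples of the same color have the same size. It has \emph{order $s$} if
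\begin{itemize}
\item tuples have size at most $s$, and there are at most $s$ colors;
\item at most $s$ integers occur as the difference of two positions in a common tuple;
\item $U$ prints it within $n^s$ steps from a program of length at most $s\log n$.
\end{itemize}
Given a file $x$ of length $n$, each color yields a list of words, namely the contents of its tuples. The \emph{cost} of the layout is the sum, over these lists, of the length of the list times its empirical entropy. Let $H_s(x)$ be the least cost of a layout of order $s$, and let $H_s(x)=0$ if $|x|\le1$.
\end{definition}

We take $s$ large enough to admit the layout into singletons. Then $0\le H_s(x)\le2|x|$, and $H_s$ is nonincreasing in $s$. For fixed $s$, an optimal layout is found in polynomial time by trying all programs. We can code $x$ by the program, the word counts, and the rank of each list among the lists with those counts. This takes $H_s(x)+O(\log n)$ bits, and both encoding and decoding take polynomial time.

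By concavity and monotonicity of entropy, the cost does not increase when colors are refined or coordinates are dropped. So we can \emph{restrict} a layout to a part of the file at no extra cost, refining the colors by the set of surviving coordinates.

The bound on the number of differences lets any two layouts be nearly merged into one. This is the amenability of $\mathbb{Z}^s$, which plays a similar role in ergodic theory \cite{OW}. We exploit it by ball growing \cite{Aw}.

\begin{lemma}\label{lem.layout}
For all $s$ and $\epsilon>0$ there is an $s'\ge s$ such that, for large $n$ and files of length at most $n$, the following hold up to an additive term $\epsilon n$:
\begin{gather*}
H_{s'}(xx)\le H_s(x),\qquad H_{s'}(x)\le H_s(xy),\\
H_{s'}(yx)\le H_s(xy),\\
H_{s'}(xy)+H_{s'}(z)\le H_s(xz)+H_s(yz).
\end{gather*}
\end{lemma}
\begin{proof}
Each layout below is computed in polynomial time from $O(\log n)$ bits: the programs of the given layouts and the lengths of the files. This meets the last requirement on the order whenever the file on the left has length at least $\sqrt n$. A shorter file costs at most $2\sqrt n$ anyway.

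For $xx$, join each tuple of an optimal layout of $x$ to its second copy. For $x$, restrict an optimal layout of $xy$. For $yx$, move the tuples along with their letters. In each case the cost does not increase, and the number of differences stays bounded.

For the last inequality, place optimal layouts $\Lambda_1$ of $xz$ and $\Lambda_2$ of $yz$ on the positions of $xyz$. Call two positions adjacent if they share a tuple of either layout. Adjacent positions have at most $4s$ possible differences. Since addition is commutative, a ball of radius $r$ has at most $(r+1)^{4s}$ points.

Fix a rational $\beta$ with $0<\beta\le\epsilon/(24s)$, and repeat the following until no positions remain. Consider the balls around the least position in the remaining graph. Take the least $r$ for which the ball of radius $r+1$ is at most $1+\beta$ times as large as the ball of radius $r$. Remove the smaller ball as a \emph{cluster}, and mark the other points of the larger ball. Since $(1+\beta)^r\le(r+1)^{4s}$, the radius is bounded in terms of $s$ and $\beta$. At most $3\beta n$ positions get marked.

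A tuple that is not contained in one cluster has a marked position: consider the first cluster that meets it. So at most $3s\beta n$ positions lie in such broken tuples of $\Lambda_1$, and the same holds for $\Lambda_2$.

Order each cluster increasingly. Let its color record which of its coordinates lie in $x$, $y$, and $z$, which sequences of coordinates form tuples of $\Lambda_1$ and $\Lambda_2$, and the colors of those tuples. The resulting layout has bounded tuple size, boundedly many colors, and boundedly many differences. Suppose there are $m_c$ clusters of color $c$. Let $X_c,Y_c,Z_c$ be the three parts of the contents of a random such cluster. Then
\[
H(X_c,Y_c)+H(Z_c)\le H(X_c,Z_c)+H(Y_c,Z_c).
\]
Multiply by $m_c$ and sum over $c$. The left side becomes the total cost of the restrictions to $xy$ and to $z$.

On the right, bound $H(X_c,Z_c)$ by the sum of the entropies of the unbroken $\Lambda_1$-tuples in the cluster, plus $2$ bits for every other coordinate. The lists that arise are disjoint sublists of the lists of $\Lambda_1$. By concavity,
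\[
\sum_cm_cH(X_c,Z_c)\le H_s(xz)+6s\beta n.
\]
The same holds for $yz$. The total error is at most $12s\beta n+4\sqrt n\le\epsilon n$.
\end{proof}

No single order satisfies the axioms by this lemma, since each application raises the order. An average over many orders does.

\begin{theorem}\label{th.poly}
For all $\epsilon>0$ and $k$ there is a compressor $C$, with polynomial-time encoding and decoding, that is normal with error $\epsilon n+O(1)$. It is optimal on aligned pairs with logarithmic error, and it has finite redundancy on every rule of radius at most $k$.

Consequently, for fixed $r>0$ and large $n$, its NCD satisfies the metric inequalities up to $O(\epsilon/r)$ on all files of length at most $n$ and compressed length at least $rn$.
\end{theorem}
\begin{proof}
Choose $s_1$ large, and obtain $s_{j+1}$ from $s_j$ by Lemma~\ref{lem.layout}. Put $J=\lceil1/\epsilon\rceil$ and
\[
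G(x)=\frac1J\sum_{j=1}^JH_{s_j}(x).
\]
Shifting the index $j$ by one changes this average by at most $2|x|/J$. Averaging the inequalities of the lemma therefore shows that $G$ satisfies the four axioms with error $O(\epsilon n)$ for large $n$. Since $G\ge H_{s_J}$, we can pad the code of order $s_J$ to get a polynomial-time code of length $G(x)+O(\log|x|)$.

Let $Z$ be the coder of Example~\ref{ex.coder} with the radius fixed at $k$, and with Laplace's estimate for aligned pairs as one more option. Let $C$ use the shorter of $Z$ and the padded code, with one bit to say which. Then $C$ has the stated redundancies. To prove normality it suffices to show that $Z(x)\ge G(x)-\epsilon|x|$, for then $C$ is within $O(\epsilon n)$ of $G$, and we may rescale $\epsilon$.

Laplace's estimate is a mixture of the sources concerned. Hence $Z(x)\ge\log(1/Q(x))$ for one of these sources $Q$, and it is enough to prove
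\[
H_{s_1}(x)\le\log(1/Q(x))+\epsilon|x|.
\]
We use the fact that the empirical entropy of a list is at most its average ideal code length under any distribution.

{\bf Case 1:} $Q$ generates aligned pairs. Take the layout whose tuples are the sites.

{\bf Case 2:} $Q$ is a lineage of width $w$. Write $x$ in rows of width $w$, and cut the array into $b\times b$ squares, clipped at its border. Call a cell \emph{exposed} if its window contains a cell of another square. At most $(4k+1)|x|/b$ cells are exposed. Color each square by its shape, by its distances to the two margins truncated at $k+1$, and by whether it meets the first row. For each color, use the distribution in which exposed cells are uniform and the other cells follow the rule. The cost is then at most
\[
\log(1/Q(x))+2(4k+1)|x|/b.
\]
The differences have the form $i+jw$ with $|i|,|j|<b$. So it suffices to choose $b\ge2(4k+1)/\epsilon$, and then $s_1$ large enough.

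The last assertion of the theorem follows from Lemma~\ref{lem.cv}.
\end{proof}

\section{Conclusion}

For a compressor that can learn a local model of mutation, the metric property of the NCD costs exponential time, and normality makes the NCD equal to the NID on all feasibly generated data. So a theory at logarithmic precision cannot describe efficient compressors of this quality. A theory at precision $\epsilon n$ can: it has polynomial-time models, whose NCD is nearly a metric on all files of comparable length and bounded compression ratio.

The results have limits. Theorem~\ref{th.main} concerns deterministic algorithms and distances of the form \eqref{eq.ncd}. It does not apply to programs such as gzip, which are not adaptive in our sense. The files that witness it can be extremely compressible, and Theorem~\ref{th.poly} shows that this is unavoidable. The compressor of Theorem~\ref{th.poly} is not practical, since the degree of its running time grows very fast with $1/\epsilon$. We do not know whether a single polynomial-time compressor can be optimal on aligned pairs and normal with error $o(n)$.

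\end{document}
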